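# Abstract versus concrete computation on the reals at all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a language that treats real numbers as abstract data can express every total functional that is computable from representations.

For deterministic languages the answer is no. The Riemann integral cannot be defined, or even approximated nontrivially, in Real PCF extended by any continuous first-order operations. Hence Normann's definability theorem for total functionals over ℕ fails over ℝ.

The integral is the only obstruction: any implementation of it makes every computable total functional of every finite type definable. Alternatively, one use of Tucker and Zucker's countable choice suffices for approximation. Finally, in the hereditarily effective hierarchy, where all inputs are computable, the deterministic language is already complete.

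The negative theorem rests on Kakutani's fixed point theorem. The last theorem rests on the computable failure of Brouwer's.

## 1. The problem and previous results

Tucker and Zucker [TZ] ask when abstract programs, which see only the operations of an algebra, capture concrete computation on representations. They prove a completeness theorem for first-order functions on metric algebras, using a nondeterministic `choose` construct. They argue from examples that abstract models "must be nondeterministic even to compute deterministic problems". Nondeterminism is also central in [Bra, P+, BPS].

For first-order functions on ℝ, nondeterminism can in fact be avoided. Escardó's Real PCF is deterministic and defines all computable real functions [Esc, ES]. The remaining question concerns higher types, where the inputs are functions or operators. The best previous results I know are these.

- Over ℕ, Normann [N1] proved that every computable total functional has a PCF-definable representative. This solved the Cook–Berger problem; see also [Lon].
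- If programs may inspect the digits of reals, integration and maximisation are definable (Simpson [Sim], using an idea of Berger [Ber]).
- Real PCF defines all computable elements once it is extended by Plotkin's second-order quantifier ∃ [ES], or by the interval maximisation operator [EE]. These primitives have prescribed behaviour on partial inputs. Integration and maximisation are still taken as primitives in recent work [DEG].
- Normann [N2] proved that *any* total maximisation functional suffices to define the computable total functionals of the single type (ℝ→ℝ)→ℝ.

These results do not decide whether total functionals need a higher-order primitive at all. Theorem 1 below shows that they do, whatever continuous first-order operations are available. Theorem 2 extends [N2] to all finite types and shows that integration can replace maximisation. Theorem 3 shows that no such primitive is needed in the effective hierarchy. To my knowledge all three are new.

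Theorem 4, on choice, is an easier complement. Together with Theorem 1, it gives a precise sense in which Tucker and Zucker's thesis is true.

## 2. Setting and statements

### The language

Types are generated from `nat` and `real` by →. Each has the form $\tau_1\to\dots\to\tau_r\to\gamma$, with $r\ge0$ and $\gamma$ ground. We write it as $\vec\tau\to\gamma$ and say that it *ends in* $\gamma$.

The domain $D_{\rm nat}$ consists of the singletons of ℕ and $\bot=\mathbb N$. The domain $D_{\rm real}$ consists of the nonempty compact intervals and $\bot=\mathbb R$. Both are ordered by reverse inclusion. We identify a number with its singleton and call it a *point*. The domain $D_{\sigma\to\tau}$ consists of the Scott-continuous maps. Two elements are *consistent* if they have an upper bound. Truth values tt and ff are coded in `nat`.

Let $L$ be PCF over these types, with fixed point operators at all types, and with the following primitives.

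- An enumeration of the rationals, of type nat → real.
- The operations $+,-,\times,\max,\min$. They act by images on compact intervals and return ⊥ if an argument is ⊥.
- The clamp $\kappa(J)$, the image of $J$ under the nearest-point retraction $\mathbb R\to[0,1]$. In particular $\kappa(\bot)=[0,1]$.
- The test $J<K$. It is tt if $J$ lies strictly to the left of $K$, ff if it lies strictly to the right, and ⊥ otherwise.
- The parallel conditional at both ground types. The value $\operatorname{pif}(t,x,y)$ is $x$, $y$ or $x\sqcap y$ according as $t$ is tt, ff or ⊥.

Thus $L$ is a version of Real PCF without ∃, with interval arithmetic taken as primitive. We identify closed terms with their denotations. The connectives are always parallel:
$$t\wedge t'=\operatorname{pif}(t,t',\mathrm{ff}),\qquad t\vee t'=\operatorname{pif}(t,\mathrm{tt},t').$$

A **first-order extension** of $L$ may add any ground types, interpreted by pointed dcpos. It may also add any constants denoting Scott-continuous maps
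$$\prod_i D_{\gamma_i}\to D_\gamma$$
between ground types. These need not be computable. The product may be countable: a sequence of arguments is passed as a term of type nat → $\gamma_i$, and the constant sees its values at numerals.

This covers Real PCF and limit operators. It also covers every metric partial algebra over ℝ in the sense of [TZ]. Interpret each new carrier by its nonempty compact subsets, with a bottom added. An operation acts by images on products contained in its open domain, and returns ⊥ elsewhere. Images in ℝ or ℕ are enlarged to the smallest ground element containing them.

### Computability and totality

An *atom* is a singleton in ℕ or a nondegenerate compact rational interval in ℝ. Its interior in ℕ or ℝ is written $I^\circ$.

Concrete computability is the usual computability of elements of the effectively given domains $D_\sigma$. We use these standard facts:

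- Closed $L$-terms are computable, and application preserves computability.
- The computable points of $D_{\rm real}$ are the computable reals.
- For computable $F:\mathrm{nat}\to\gamma$, the relation $F(n)\subseteq I^\circ$ is computably enumerable.

The **total** ground elements are the points. A function is total if it maps total elements to total elements.

The **effectively total** ground elements are the computable points. A function is effectively total if it is computable and maps effectively total elements to effectively total elements. This hierarchy is a higher-type counterpart of the concrete model of [TZ], which also acts on computable points.

In either hierarchy, write $f\sim g$ if $f$ and $g$ agree on all argument tuples from that hierarchy. Members of the hierarchy respect $\sim$. Indeed, if $x\sim x'$, then the pointwise meet $x\sqcap x'$ belongs to the hierarchy and lies below both.

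An **integrator** is any $\Lambda$ of type (real → real) → real such that $\Lambda(f)=\int_0^1f$ for all total $f$. A **maximiser** is defined likewise, with $\max_{[0,1]}f$. Nothing is assumed about other arguments. Computable examples, from [EE], are
$$\operatorname{Int}(f)=\bigsqcup_n\sum_{i<2^n}2^{-n}f(J_{n,i}),\qquad \operatorname{Max}(f)=\bigsqcup_n\max_{i<2^n}f(J_{n,i}),$$
where $J_{n,i}=[i2^{-n},(i+1)2^{-n}]$.

For continuous $p:[0,1]\to\mathbb R$, put $\hat p(J)=p[\kappa(J)]$. This is the greatest representative of $p\circ\kappa$. So a program that is correct on any representative is correct on $\hat p$.

### Results

**Theorem 1 (no deterministic algebra suffices).** Let $M$ be a closed term of type (real → real) → real in any first-order extension of $L$. Suppose $M(\lambda x.0)\subseteq(-\infty,c)$. For every $\varepsilon>0$ there is a real polynomial $p$ such that
$$0\le p\le1\text{ on }[0,1],\qquad \int_0^1p>1-\varepsilon,$$
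and $M(\hat p)$ contains a number less than $c$.

Consequently, for no $\delta<1/2$ does a term approximate $\int_0^1p$, or $\max_{[0,1]}p$, to within $\delta$ for all polynomials $p:[0,1]\to[0,1]$.

The constant program $1/2$ achieves error $1/2$, so this bound is sharp.

**Theorem 2 (integration is complete).** For every computable total $\Phi$ of any type there is a closed $L$-term $M$ such that $M(\Lambda)$ is total and $M(\Lambda)\sim\Phi$, for every integrator or maximiser $\Lambda$.

**Theorem 3 (completeness on computable data).** Every effectively total element of any type is equivalent, in the effective hierarchy, to a closed $L$-term. Moreover, there are closed $L$-terms returning $\int_0^1f$ and $\max_{[0,1]}f$ for every computable total $f$.

**Theorem 4 (one choice suffices).** For every computable total $\Phi:\vec\tau\to\gamma$ there are closed $L$-terms $B,V$ with the following property. For all total $x$ and all $m$, some $n$ satisfies $B(m,n,x)=\mathrm{tt}$, and every such $n$ satisfies
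$$|V(n)-\Phi(x)|<2^{-m}.$$
Thus $V(\mathtt{choose}\ n:B(m,n,x))$ approximates $\Phi$, with `choose` interpreted as in [TZ].

Theorem 1 allows arbitrary metric algebras. The positive theorems concern the finite types over ℕ and ℝ.

## 3. Integration is not definable

We use a logical relation, a standard tool for non-definability. It will show that a program's answer at the zero function constrains its answer at every function passing finitely many probes. The location of a probe may depend on the entire input function, so we need a fixed point theorem to pass them all.

### A logical relation

Fix a first-order extension, a dcpo $G$, and a filter $\mathcal F$ of subsets of $G$, possibly improper. "Almost all $g$" refers to $\mathcal F$. We define $d\lhd h$ for $d\in D_\sigma$ and continuous $h:G\to D_\sigma$.

At a ground type, put
$$C(h)=\{u: u\text{ is consistent with }h(g)\text{ for almost all }g\},$$
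and let $d\lhd h$ mean that $d$ is in the Scott closure of $C(h)$. At a function type, let $d\lhd h$ mean that
$$e\lhd k\quad\text{implies}\quad d(e)\lhd\big(g\mapsto h(g)(k(g))\big).$$
By induction on types, $\{d:d\lhd h\}$ contains ⊥ and is closed under directed suprema.

**Lemma 5.** Every closed term $M$ satisfies $M\lhd(g\mapsto M)$.

*Proof.* We show by induction on open terms that $d_i\lhd h_i$ for all $i$ implies $M(\vec d)\lhd(g\mapsto M(\vec h(g)))$. Variables, applications and abstractions are immediate.

For a fixed point operator $Y$, suppose $d\lhd h$ at type $\sigma\to\sigma$, and put $k(g)=Y(h(g))$. Since $h(g)(k(g))=k(g)$, the relation $e\lhd k$ implies $d(e)\lhd k$. Hence $d^n(\bot)\lhd k$ for all $n$, and so $Y(d)\lhd k$.

Let $F$ be a first-order constant, and suppose $d_i\lhd h_i$ for each ground argument. For a sequence argument, these relations follow by applying it to numerals, since $n\lhd(g\mapsto n)$. Put $k(g)=F(\vec h(g))$.

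Take $u_i\in C(h_i)$, with all but finitely many equal to ⊥. For almost all $g$, the tuples $\vec u$ and $\vec h(g)$ are consistent. Monotonicity gives $F(\vec u)\in C(k)$. By continuity in each coordinate, we may replace any finitely many $u_i$ by $d_i$, one at a time, and remain in the closure of $C(k)$. Taking the supremum over finite sets of coordinates gives $F(\vec d)\lhd k$. ∎

### Proof of Theorem 1

Take $G=D_{\rm real\to real}$. Let $\mathcal F$ be generated by the sets
$$\{g:0\in g(X(g))\},\qquad X:G\to D_{\rm real}\text{ continuous}.$$
By construction $\lambda x.0\lhd\mathrm{id}_G$. Lemma 5 therefore puts $M(\lambda x.0)$ in the closure of $C(M)$.

The intervals contained in $(-\infty,c)$ form a Scott-open set, so one of them, say $u$, belongs to $C(M)$. Thus there are continuous $X_1,\dots,X_m$, with $m\ge1$, such that
$$0\in g(X_i(g))\text{ for all }i\quad\Longrightarrow\quad M(g)\cap u\ne\varnothing.\tag{1}$$

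For $y\in[0,1]^m$ define
$$p_y(t)=\prod_{i=1}^m\Big(1-\big(1-(t-y_i)^2\big)^N\Big).$$
On $[0,1]$ we have $0\le p_y\le1$, and $p_y(y_i)=0$. Fix $N$ so large that, for all $y$,
$$\int_0^1p_y\ \ge\ 1-m\int_{-1}^1(1-t^2)^N\,dt\ >\ 1-\varepsilon .$$

The map $y\mapsto\hat p_y$ is continuous into the Scott topology of $G$. Indeed, the maps $J\mapsto\hat p_y(J)+[-\eta,\eta]$ increase to $\hat p_y$ as $\eta\downarrow0$, and each lies below $\hat p_{y'}$ for all $y'$ close enough to $y$.

It follows that
$$\Gamma(y)=\prod_{i=1}^m\kappa\big(X_i(\hat p_y)\big)$$
is an upper semicontinuous correspondence from the cube to itself, with nonempty compact convex values. By Kakutani's theorem [Kak], some $y$ satisfies $y\in\Gamma(y)$. For this $y$ and every $i$,
$$0=p_y(y_i)\in\hat p_y\big(X_i(\hat p_y)\big).$$
By (1), $M(\hat p_y)$ meets $u$. This proves the first assertion.

For the second, suppose $M$ approximates either functional to within $\delta<1/2$. Apply the first assertion with $c=1/2$ and $\varepsilon=1/2-\delta$. The correct value at $p$ exceeds $1/2+\delta$, while $M(\hat p)$ contains a number below $1/2$. This is a contradiction. ∎

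### The integral does not give universality

The same relation shows that Theorem 2 cannot be obtained by defining ∃ from the integral and quoting [ES]. Recall from [Plo] that the computable functional ∃ returns ff on $\lambda k.\mathrm{ff}$, and returns tt on any predicate that is true at some numeral.

**Proposition 6.** ∃ is not definable in $L+\operatorname{Int}$.

*Proof.* Take $G=D_{\rm nat\to nat}$. Let $g_n$ send $n$ to tt and everything else to ⊥. Every $g_n$ lies below $g_\infty=\lambda k.\mathrm{tt}$. Let $\mathcal F$ consist of the sets containing $g_n$ for all large $n$. At type real, $d\lhd h$ now says exactly that $\operatorname{dist}(d,h(g_n))\to0$, where dist is the infimum distance between sets.

We check that Int satisfies Lemma 5. Suppose $f\lhd h$, and write $f_n=h(g_n)\sqsubseteq f_\infty=h(g_\infty)$. For each real $t$ we have $\operatorname{dist}(f(t),f_n(t))\to0$.

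If $\operatorname{Int}f$ or $\operatorname{Int}f_\infty$ is ⊥, then $\operatorname{dist}(\operatorname{Int}f,\operatorname{Int}f_n)=0$ for all $n$. Otherwise the pointwise distances are bounded uniformly for $t\in[0,1]$. A non-⊥ value of Int is obtained by integrating the two semicontinuous endpoint functions. Hence, by dominated convergence,
$$\operatorname{dist}(\operatorname{Int}f,\operatorname{Int}f_n)\le\int_0^1\operatorname{dist}(f(t),f_n(t))\,dt\to0 .$$
So Lemma 5 extends to $L+\operatorname{Int}$.

For continuous $X:G\to D_{\rm nat}$ we have $X(g_n)\sqsubseteq X(g_\infty)$. Therefore $g_n(X(g_n))=\bot$ for all but at most one $n$. This gives $\lambda k.\mathrm{ff}\lhd\mathrm{id}_G$. So if a term $M$ has $M(\lambda k.\mathrm{ff})=\mathrm{ff}$, then $M(g_n)\ne\mathrm{tt}$ for large $n$. ∎

## 4. Programming with finite approximations

In Sections 4 and 5, "total" may be read throughout in either of its two senses. "Definable" means definable in $L$.

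### Reduced types

Call $\vec\tau\to\gamma$ *reduced* if every $\tau_i$ is reduced and, when $\gamma=\mathrm{nat}$, every $\tau_i$ ends in nat.

**Lemma 7.** For every $\sigma$ there are a reduced type $\sigma^\flat$ and definable total maps $\pi:\sigma\to\sigma^\flat$ and $\iota:\sigma^\flat\to\sigma$ such that $\iota(\pi f)\sim f$ for all total $f$.

*Proof.* A total $F:\mathrm{real}\to\mathrm{nat}$ is constant on total reals. Otherwise bisection would give a real at which $F$ is not locally constant, contradicting continuity. In the effective case this real is computable.

Hence a total $f$ ending in nat is independent of any total argument $x$ ending in real. To see this, consider $t\mapsto f(\dots,t\cdot x,\dots)$, with pointwise multiplication.

Form $\sigma^\flat$ by replacing each $\tau_i$ by $\tau_i^\flat$ and, if $\gamma=\mathrm{nat}$, deleting the arguments ending in real. Let $\pi f$ call $f$ with $\iota$ applied to each retained argument and the zero function in each deleted position. Let $\iota g$ call $g$ with $\pi$ applied to each retained argument. The claim follows by induction. ∎

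It therefore suffices to prove Theorems 2–4 for reduced types. All types considered for approximation below are reduced.

### Conditional clamping

For an atom $I$, let $\kappa_I(y)$ be the image of $y$ under the nearest-point retraction onto $I$. At type real this is a rescaling of $\kappa$, and at type nat it is constant. Define
$$[t\Rightarrow I](y)=\operatorname{pif}(t,\kappa_I(y),y).$$
The following properties are immediate.

- **(C1)** If $t=\mathrm{tt}$, the result is contained in $I$.
- **(C2)** Suppose $y\subseteq J$, where $J$ is a ground element. If $t=\mathrm{ff}$ or $I\cap J\ne\varnothing$, the result is contained in $J$.
- **(C3)** Suppose $z\in y$. If $t\ne\mathrm{tt}$ or $z\in I$, the result contains $z$.

**Lemma 8.** Suppose $z\in I_n$ whenever $t_n\ne\mathrm{ff}$, and the diameters of the $I_n$ with $t_n=\mathrm{tt}$ have infimum zero. If
$$H(n)=[t_n\Rightarrow I_n](H(n+1))\quad\text{for all }n,$$
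then $H(0)=z$.

*Proof.* If $t_n=\mathrm{tt}$, then $H(n)\subseteq I_n$ by (C1). Repeated use of (C2) gives $H(0)\subseteq I_n$. These $I_n$ have intersection $\{z\}$. ∎

We record a known consequence. *Every partial function $\varphi:\mathbb R^r\rightharpoonup\mathbb R$ that is computable on Cauchy names agrees on its domain with a term.*

Indeed, by running its machine on finite prefixes of names, we can enumerate closed rational boxes $B_n$ and atoms $I_n$ with $\varphi(B_n\cap\operatorname{dom}\varphi)\subseteq I_n$. Each point of the domain is interior to boxes with arbitrarily short $I_n$. A parallel conjunction of comparisons gives a test that is tt in the interior of $B_n$ and ff outside $B_n$. Now apply Lemma 8.

### Codes

We define *codes* and their *compatibility* $\asymp$ by induction on types. Notions for tuples are componentwise, and the empty tuple starts the induction.

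Consider finite sets of pairs $(b,I)$, where $b$ is a tuple of codes for $\vec\tau$ and $I$ is an atom of $\gamma$. Write $a\asymp a'$ if
$$(b,I)\in a,\quad(b',I')\in a',\quad b\asymp b'\quad\Longrightarrow\quad I\cap I'\ne\varnothing .$$
A code of type $\vec\tau\to\gamma$ is such a set with $a\asymp a$. These notions are decidable, and the union of two compatible codes is a code.

To a code we attach a Scott-open set and an element:
$$O_a=\{f: f(\underline b)\subseteq I^\circ\text{ for all }(b,I)\in a\},$$
$$\underline a(x)=\bigcap\{I:(b,I)\in a,\ x\in O_b\}.$$
An empty intersection is ⊥.

**Lemma 9.**

1. The element $\underline a$ is well defined, continuous, and increasing in $a$.
2. If $f\in O_a$, then $\underline a\sqsubseteq f$.
3. If $O_a\cap O_{a'}\ne\varnothing$, then $a\asymp a'$.
4. Every $f$ is the directed supremum of $\{\underline a:f\in O_a\}$.

*Proof.* Use induction on types.

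(1) By (3) at the argument types, the atoms defining $\underline a(x)$ meet pairwise. Hence they have a common point. So $\underline a$ is a finite join of continuous step functions.

(2) If $(b,I)\in a$ and $x\in O_b$, then $f(x)\subseteq f(\underline b)\subseteq I$.

(3) Let $f\in O_a\cap O_{a'}$. If $(b,I)\in a$, $(b',I')\in a'$ and $b\asymp b'$, then $f(\underline{b\cup b'})\subseteq I\cap I'$.

(4) Directedness follows from (3). If $f(x)\subseteq I^\circ$, then induction and continuity give $b$ with $x\in O_b$ and $f(\underline b)\subseteq I^\circ$. The code $a=\{(b,I)\}$ has $f\in O_a$ and $\underline a(x)=I$. Finally, $f(x)$ is the intersection of all such $I$. ∎

The next lemma is a definable version of Normann's density theorem [N3]. Here and below, "uniformly" means that for each type a single term takes the relevant code numbers as arguments. All bookkeeping on codes is recursive and can be done in PCF.

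**Lemma 10.** There are uniformly definable total elements $d_a$ with the following properties. Put
$$N_a=\{f: f(d_c)\subseteq I\text{ whenever }(b,I)\in a\text{ and }c\supseteq b\text{ is a tuple of codes}\}.$$
Members of $N_a$ need not be total.

1. If $(b,I)\in a$ and $x\in N_b$, then $d_a(x)\subseteq I$.
2. $O_a\subseteq N_a$ and $\underline a\sqsubseteq d_a$.
3. For incompatible $a,a'$ there is a uniformly definable total real-valued map $s_{a,a'}$ that is $0$ on $N_a$ and $1$ on $N_{a'}$. All its values are contained in $[0,1]$. If the type of the codes ends in nat, its values on total elements are $0$ or $1$.
4. Every $f\in N_a$ is consistent with $\underline a$.

*Proof.* Use induction on types. Incompatible tuples are separated using their first incompatible component.

(1) Let $a=\{(b_i,I_i):1\le i\le n\}$. Put
$$\rho_i(x)=\max\{s_{b_i,b_j}(x):b_i\not\asymp b_j\},$$
where an empty maximum is $0$. Always $\rho_i(x)\subseteq[0,1]$. Moreover,
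$$x\in N_{b_j}\quad\Longrightarrow\quad\rho_j(x)=0,\ \text{ and }\ \rho_i(x)=1\text{ whenever }b_i\not\asymp b_j.\tag{2}$$

Let $l_i=\min I_i$ and $l=\min_i l_i$, with $l=0$ if $n=0$. Define
$$d_a(x)=l+\max_i\,(l_i-l)(1-\rho_i(x)).$$
Suppose $x\in N_{b_j}$. The $j$-th term of the maximum equals $l_j-l$. Terms with $b_i\not\asymp b_j$ vanish. Every other term is contained in $[0,l_i-l]$, and for these terms $l_i\le\max I_j$. Hence $d_a(x)\subseteq I_j$.

If $\gamma=\mathrm{nat}$, all argument types end in nat. So on total arguments each $\rho_i$ is $0$ or $1$, and the displayed real $y$ is a natural number. We convert it to type nat by searching for the least $k$ with $y<k+\frac12$.

(2) If $c\supseteq b$, then $d_c\sqsupseteq\underline c\sqsupseteq\underline b$. This gives $O_a\subseteq N_a$. Part (1) and $O_b\subseteq N_b$ give $\underline a\sqsubseteq d_a$.

(3) Choose $(b,I)\in a$ and $(b',I')\in a'$ with $b\asymp b'$ and $I\cap I'=\varnothing$. Put
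$$s_{a,a'}(f)=\kappa\big(\theta(f(d_{b\cup b'}))\big).$$
At type real, take $\theta$ rational affine, with $\theta\le0$ on $I$ and $\theta\ge1$ on $I'$. At type nat, take $\theta$ to be $0$ on $I$ and $1$ on the other numerals.

(4) Fix any $x$ with $\underline a(x)\ne\bot$. Consider the $c$ with $x\in O_c$ that contain every $b$ for which $(b,I)\in a$ and $x\in O_b$. For each such $c$,
$$f(d_c)\subseteq f(\underline c)\cap\underline a(x).$$
By Lemma 9, these closed sets $f(\underline c)$ form a filtered family with intersection $f(x)$. Compactness of $\underline a(x)$ gives $f(x)\cap\underline a(x)\ne\varnothing$. The pointwise intersection of $f$ and $\underline a$ is therefore a continuous upper bound. ∎

Now let $P$ be any test at the argument types such that $P(b,x)=\mathrm{tt}$ whenever $x\in O_b$. With $a$ and $\rho_i$ as above, put
$$t_i=P(b_i,x)\wedge\big(\rho_i(x)<\tfrac12\big),$$
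$$K^P_a(x,y)=\big([t_1\Rightarrow I_1]\circ\dots\circ[t_n\Rightarrow I_n]\big)(y).$$
Then, for all $x$ and $y$, including partial ones,
$$K_a^P(x,y)\subseteq\underline a(x).\tag{3}$$
To see this, suppose $x\in O_{b_j}$. By (2), $t_j=\mathrm{tt}$, and every $i$ has $t_i=\mathrm{ff}$ or $I_i\cap I_j\ne\varnothing$. So (C1) and (C2) put the result inside $I_j$.

**Lemma 11.** The elements $\underline a$ are uniformly definable. So is a test $S$ such that $S(a,f)=\mathrm{tt}$ exactly when $f\in O_a$.

*Proof.* Use induction on types. Let $S(a,f)$ be the conjunction, over $(b,I)\in a$, of the comparisons expressing $f(\underline b)\subseteq I^\circ$.

We claim that $\underline a(x)=K_a^S(x,\bot)$. One inclusion is (3). The other follows from (C3), because $t_i=\mathrm{tt}$ implies $x\in O_{b_i}$ and hence $\underline a(x)\subseteq I_i$. ∎

Let $\Phi:\vec\tau\to\gamma$ be computable and different from ⊥. By Lemma 11, we can computably list
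$$\text{all pairs }(b_n,I_n)\text{ with }\Phi(\underline{b_n})\subseteq I_n^\circ.\tag{4}$$
If $\Phi(x)$ is a point, then by Lemma 9 the $I_n$ with $x\in O_{b_n}$ all contain it, and their diameters have infimum zero.

**Proof of Theorem 4.** Take $V(n)=\min I_n$ and
$$B(m,n,x)=S(b_n,x)\wedge(\operatorname{diam}I_n<2^{-m}).\qquad∎$$

## 5. Completeness from a weak quantifier

To replace choice by Lemma 8, we need tests that also return ff often enough.

Call $Q:(\mathrm{nat}\to\mathrm{real})\to\mathrm{nat}$ a **weak quantifier** if it has the following two properties.

- **(Q1)** If $h(\bot)\subseteq(-\infty,0)$, then $Q(h)=\mathrm{ff}$.
- **(Q2)** If $h$ is total and $h(k)>0$ for some numeral $k$, then $Q(h)=\mathrm{tt}$.

In the effective case we also require $Q$ to be computable.

**Proposition 12.** For every computable $\Phi$ of reduced type there is a closed term $M$ with the following property. For every weak quantifier $Q$, and every total $x$ such that $\Phi(x)$ is a point, $M(Q)(x)=\Phi(x)$.

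*Proof.* As in Berger's and Normann's algorithms [Ber, N1], we use arguments that carry finite information before a search terminates, and become total if it does.

Let $a[k]$, for $k\in\mathbb N$, computably enumerate the codes containing $a$. By induction on types we define terms $E$ and $P$ from $Q$ such that:

- (a) $E(a,\bot)\sqsupseteq\underline a$;
- (b) for each numeral $k$, $E(a,k)$ is total and $E(a,k)\sim d_{a[k]}$;
- (c) if $f\in O_a$, then $P(a,f)=\mathrm{tt}$;
- (d) if $f$ is total and $f\notin N_a$, then $P(a,f)=\mathrm{ff}$.

For tuples, $P$ is the parallel conjunction of the component tests, and $E$ decodes $k$ as a tuple of indices. Property (a) passes to tuples by monotonicity.

Given $E$ and $P$ at the argument types, define
$$E(a,k)(x)=K_a^P\big(x,d_{a[k]}(x)\big).$$
Property (a) is (3).

For (b), let $x$ be total, so that $y=d_{a[k]}(x)$ is a point. For each $(b_i,I_i)\in a$ there are two cases. If $x\notin N_{b_i}$, then $t_i=\mathrm{ff}$ by (d). If $x\in N_{b_i}$, then $y\in I_i$ by Lemma 10(1). By (C2), every clamp leaves $y$ unchanged.

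Next put $\delta_{[l,u]}(y)=\max(l-y,\,y-u)$. At type nat, let $\delta_{\{n\}}$ be $-1$ at $n$ and $1$ at other numerals. Define
$$P(a,f)=\bigwedge_{(b,I)\in a}\neg\,Q\big(\lambda k.\ \delta_I(f(E(b,k)))\big).$$

If $f\in O_a$, then $f(E(b,\bot))\subseteq f(\underline b)\subseteq I^\circ$ for each $(b,I)\in a$. So (Q1) gives (c).

If $f$ is total, then $f(E(b,k))=f(d_{b[k]})$ for every numeral $k$. Hence the arguments of $Q$ are total. If also $f\notin N_a$, one of them takes a positive value, and (Q2) gives (d). This completes the induction.

We may assume $\Phi\ne\bot$. Using the list (4), let $M(Q)(x)=H(0)$, where
$$H(n)=[P(b_n,x)\Rightarrow I_n](H(n+1)).$$
Suppose $x$ is total and $\Phi(x)$ is a point $z$. If $P(b_n,x)\ne\mathrm{ff}$, then $x\in N_{b_n}$ by (d). So $x$ is consistent with $\underline{b_n}$ by Lemma 10(4). It follows that $z\in\Phi(\underline{b_n})\subseteq I_n$.

By (c), the $I_n$ with $P(b_n,x)=\mathrm{tt}$ have diameters with infimum zero. Lemma 8 gives $H(0)=z$. ∎

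## 6. Two constructions of a weak quantifier

### Common preparation

It suffices to construct $Q_0$ with the following properties.

- **(G1)** If $h(\bot)=0$, then $Q_0(h)=\mathrm{ff}$.
- **(G2)** If $h$ is total and takes the value $1$ at some numeral, then $Q_0(h)=\mathrm{tt}$.

Indeed, put $Q(h)=A(0)$, where
$$A(n)=(h(n)>0)\ \vee\ \Big(Q_0\big(\lambda k.\,\kappa(1+2^nh(k))\big)\wedge A(n+1)\Big).$$
Under the hypothesis of (Q1), every test $h(n)>0$ is ff, and (G1) applies for some large $n$. Downward induction gives $A(0)=\mathrm{ff}$. Under the hypothesis of (Q2), every call to $Q_0$ returns tt, and some test $h(n)>0$ is tt. Downward induction gives $A(0)=\mathrm{tt}$.

Both constructions use the terms
$$m_{-1}=0,\qquad m_k=\max_{i\le k}\kappa(4h(i)-2),\qquad q_k=m_k-m_{k-1}.$$
Suppose $h$ satisfies the hypothesis of (G2). Then $q$ is a finitely supported probability vector, and
$$q_k>0\quad\Longrightarrow\quad h(k)>\tfrac12.\tag{5}$$

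For a sequence $v$ of reals, define $\operatorname{stop}(v)=W(0)$, where
$$W(n)=\operatorname{pif}\big(h(n)>\tfrac34,\ v(n),\ W(n+1)\big).$$
For such an $h$, some test here is tt, and any test that is not ff has $m_n=1$. Downward induction therefore gives
$$v(n)=z\text{ for all }n\text{ with }m_n=1\quad\Longrightarrow\quad\operatorname{stop}(v)=z.\tag{6}$$

### Proof of Theorem 2

Here "total" has its ordinary meaning. We average $h$ over indices drawn from $q$, using a weight that vanishes wherever the index jumps.

Write $\mu k$ for sequential search, and define
$$w(x)=\mu k.\,(x<m_k),\qquad \omega(x)=\operatorname{stop}\Big(\lambda n.\min_{k\le n}2^{k+3}|x-m_k|\Big),$$
$$g(x)=\kappa\big(h(w(\kappa x))\big)\cdot\kappa\big(\omega(\kappa x)\big),\qquad Q_0(h)=\big(\Lambda(g)>\tfrac18\big).$$

If $h(\bot)=0$, the first factor of $g$ is always $0$, whether or not the search terminates. The second factor is always a compact interval. Hence $g=\lambda x.0$, and (G1) holds.

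Now assume the hypothesis of (G2), and let $x\in[0,1]$. Once $m_n=1$, further terms do not change the minimum in $\omega$. By (6),
$$\omega(x)=\min_k2^{k+3}|x-m_k|.$$
If $x=m_k$ for some $k\ge0$, the second factor of $g(x)$ is $0$ and the first is a compact interval. So $g(x)=0$.

Otherwise the search terminates at a $k$ with $m_{k-1}\le x<m_k$. By (5), the first factor is then a point greater than $1/2$.

Thus $g$ is total and nonnegative. Moreover, $\omega\ge1$ outside a set of measure at most $\sum_k2^{-k-2}=1/2$. Consequently
$$\max_{[0,1]}g\ \ge\ \int_0^1g\ \ge\ \tfrac14,$$
which proves (G2).

So one term turns every integrator or maximiser into a weak quantifier. Proposition 12 and Lemma 7 complete the proof. ∎

### Proof of Theorem 3

We now construct $Q_0$ in $L$ itself, with (G2) required only for effectively total $h$. Instead of averaging over $q$, we move all its mass onto at most two indices.

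We use the theorem of Baigger [Bai], which builds on Orevkov [Ore]: *there is a computable continuous map of $[0,1]^2$ to itself with no computable fixed point.*

Transfer this map to a map $F$ of the closed disc. Send $x$ to the point where the ray from $F(x)$ through $x$ leaves the disc. This is a computable partial map to the boundary. It is defined at all computable points and fixes the computable boundary points.

Transfer it by a radial homeomorphism to the triangle $\{v\in[0,\infty)^3:\sum v_i=1\}$. Extend it homogeneously to a partial map $r$ on $[0,\infty)^3$, with $r(0)=0$. The extension is computable at $0$ too, since $\|r(v)\|_1=\|v\|_1$. For every computable $v\in[0,\infty)^3$:

- $r(v)$ is computable and nonnegative, with the same coordinate sum as $v$;
- $r(v)$ has a zero coordinate;
- if $v$ already has a zero coordinate, then $r(v)=v$.

In particular, $r$ never enlarges the support. By the consequence of Lemma 8, its coordinates are given by $L$-terms at all such $v$.

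Starting from $(q_0,\dots,q_n,0,0,\dots)$, apply $r$ successively to every triple of coordinates $i<j<k\le n$, in lexicographic order of $(k,j,i)$. Call the resulting vector $p^{(n)}$. Define
$$p_j=\operatorname{stop}(\lambda n.\,p^{(n)}_j),\qquad w_c=\mu j.\,(p_j>c),$$
$$Q_0(h)=\big(h(w_{1/2})>\tfrac14\big)\vee\big(h(w_{1/3})>\tfrac14\big).$$

If $h(\bot)=0$, both tests are ff whatever the searches do. This gives (G1).

Suppose $h$ is effectively total and takes the value $1$. All vectors in the construction have computable coordinates, so every application of $r$ succeeds. After a triple is processed it has a zero coordinate, and zeros persist. Hence $p^{(n)}$ has at most two nonzero coordinates, both in the support of $q$.

Once $m_n=1$, increasing $n$ changes nothing, because every additional triple has a zero coordinate. By (6), $p$ is therefore a probability vector supported on at most two indices, each with $q_j>0$.

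If no $p_j$ equals $1/2$, all comparisons with $1/2$ terminate and one succeeds. Then $w_{1/2}$ is defined. Otherwise the two weights are both $1/2$, and $w_{1/3}$ is defined. In either case, one search returns a $j$ with $h(j)>1/2$, by (5). The parallel disjunction is tt, proving (G2).

So $L$ defines a weak quantifier for the effective hierarchy. Proposition 12 and Lemma 7 give the first assertion of Theorem 3.

For the second, apply Proposition 12 to Int and Max. A computable total $f:\mathrm{real}\to\mathrm{real}$ is effectively total, and both functionals return the correct point on it. ∎

Theorems 1 and 3 fit together as follows. The integration program of Theorem 3 is correct on every polynomial with computable coefficients, but by Theorem 1 it fails on some polynomial $p_y$. For this program, the fixed point $y$ supplied by Kakutani's theorem is necessarily noncomputable.
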